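\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\pin}{\mathcal{I}_{in}}
\newcommand{\pot}{\mathcal{I}_{out}}
\newcommand{\kin}{k_{in}}
\newcommand{\kot}{k_{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sse}{\subseteq}
\DeclareMathOperator{\spn}{span}

\title{Weighted Stochastic Probing beyond LP Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the weighted \emph{stochastic probing} problem of Gupta and Nagarajan. Elements are active independently with known probabilities, and a probed element that is active has to be chosen. The probed set must obey an outer packing constraint, and the chosen set an inner one. When these are intersections of $\kot$ and $\kin$ matroids, the best known approximation ratio has been $1/(\kin+\kot)$, due to Adamczyk, Sviridenko and Ward. When they are arbitrary $\kot$- and $\kin$-systems, it has been $\Omega(1/(\kin+\kot)^2)$. We improve both bounds.
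\begin{itemize}
\item For matroid intersections with any $\kin$ and any $\kot\ge2$, we give deterministic algorithms with ratios $1/(\kin+0.998\,\kot)$ and $1/(\kin+(\frac12+\epsilon)\kot+O_\epsilon(1))$.
\item For arbitrary systems we obtain the ratio $1/(2.92(\kin+\kot))$, which is optimal up to the constant.
\end{itemize}
None of the algorithms solves a linear program.
\end{abstract}

\section{Introduction}

An instance of \emph{stochastic probing}~\cite{GN13} consists of a universe $V$ of $n$ elements, with weights $w_e\ge0$ and probabilities $p_e$, and two downwards-closed families $\pin,\pot\sse2^V$. Element $e$ is \emph{active} with probability $p_e$, independently of the others, and its status is revealed only by a \emph{probe}. A policy probes elements one at a time, and every active element that it finds joins its solution for good. If $Q$ is the set probed so far and $S$ is the current solution, then $e\notin Q$ may be probed only if $Q+e\in\pot$ and $S+e\in\pin$. The objective is the expected weight of the final solution. The benchmark $\opt$ is the value of the best adaptive policy.

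Gupta and Nagarajan~\cite{GN13} rounded an LP relaxation using contention resolution schemes. Their main theorem gives the ratio $\frac1{4(\kin+\kot)}$ for intersections of $\kin$ inner and $\kot$ outer matroids, and $\Omega(1/(\kin+\kot)^2)$ for general $\kin$- and $\kot$-systems. Adamczyk, Sviridenko and Ward~\cite{ASW16} improved the first ratio to $\frac1{\kin+\kot}$ by iterative randomized rounding. To our knowledge, there has been no further progress on either bound.

In both cases the LP is an obstacle. For matroids its integrality gap can be $\kin+\kot-1$, even when every $p_e$ equals one. For general systems, one linear factor is lost in solving the LP and a second one in rounding it.

\subsection{Our Results}

Our main result goes past $\frac1{\kin+\kot}$ as soon as there are two outer matroids, regardless of the number of inner ones.

\begin{theorem}[Matroid Intersections]\label{thm:main}
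Let $\pin$ and $\pot$ be intersections of $\kin$ and $\kot\ge2$ matroids. Weighted stochastic probing has deterministic polynomial-time algorithms with approximation ratios
\[
\text{(a)}\quad\frac1{\kin+0.998\,\kot},
\qquad\qquad
\text{(b)}\quad\frac1{\kin+(\frac12+\epsilon)\,\kot+2^{O(1/\epsilon)}}
\quad\text{for any fixed }\epsilon\in(0,1].
\]
\end{theorem}

For example, when $\kin=\kot=k$ is large, the loss falls from $2k$ to $(\frac32+\epsilon)k$. We have not optimized the constants, and the additive term in (b) is large. For $\kot=1$ we only match~\cite{ASW16}, and we leave open whether the coefficient of $\kin$ can be reduced.

Both algorithms use local search. Since a probe cannot be undone, the search takes place before any probing, over objects that we call \emph{plans}. A plan is a list of elements, each carrying a \emph{credit}, and it can be turned into an adaptive policy that earns at least the total credit. Deleting an element from a plan costs only that element's credit, which is what makes local moves possible. Building a plan greedily already gives the ratio of~\cite{ASW16}, for a wider class of outer constraints. The absence of a greedy algorithm for the weighted problem was noted in~\cite{GN13}.

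\begin{theorem}[Weighted Greedy]\label{thm:greedy}
If $\pin$ is an intersection of $\kin$ matroids and $\pot$ is any $\kot$-system, then a deterministic greedy algorithm has approximation ratio $\frac1{\kin+\kot}$.
\end{theorem}

Plans rely on the inner constraint being given by matroids. For general systems we use a different method, based on no-regret learning.

\begin{theorem}[General Systems]\label{thm:systems}
If $\pin$ is a $\kin$-system and $\pot$ is a $\kot$-system, then there is a randomized polynomial-time algorithm with approximation ratio $\frac1{2.92(\kin+\kot)}$. There is also one with ratio $1/\big(k_{\max}+O(k_{\max}^{2/3}k_{\min}^{1/3})\big)$, where $k_{\max}$ and $k_{\min}$ are the larger and the smaller of $\kin,\kot$.
\end{theorem}

For any fixed $\epsilon>0$, approximating the largest independent set of a $k$-system within $\frac1k+\epsilon$ takes exponentially many oracle queries~\cite{BV14}. So the first ratio is optimal up to a constant factor, and the second is optimal up to a factor $1+o(1)$ when $k_{\min}=o(k_{\max})$.

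\subsection{Applications}

{\bf Posted Prices.} Gupta and Nagarajan~\cite[Section~4]{GN13} model sequential posted pricing as a probing problem. The outer constraint is a partition matroid. The inner constraint is the seller's feasibility constraint, with each buyer replaced by parallel copies. If the seller's constraint is any $k$-system, Theorem~\ref{thm:systems} therefore gives a polynomial-time randomized mechanism earning a $1/(k+O(k^{2/3}))$ fraction of the best sequential posted-price revenue. The bound from~\cite{GN13} in this generality is $\Omega(1/k^2)$.

\smallskip\noindent
{\bf Matching with Patience.} Suppose that teams are to be formed with one person from each of $k$ groups. A proposed team works out with a known probability, and each person tolerates a limited number of proposals. Both constraints are intersections of $k$ partition matroids. For large $k$, Theorem~\ref{thm:main} gives the ratio $1/((\frac32+\epsilon)k)$. This remains true if the patience limits of each group are replaced by an arbitrary matroid.

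\subsection{Other Related Work}

Online and random-order contention resolution schemes extend the LP approach to deadlines and to submodular objectives~\cite{FSZ16,AW18}. Bradac, Singla and Zuzic~\cite{BSZ19} bound adaptivity gaps for $k$-extendible systems in a model without commitment.

Our prices follow the update rule that Garg, Jordan and Svensson~\cite{GJS21} introduced for streaming matroid intersection, building on the local-ratio algorithm of Paz and Schwartzman~\cite{PS17}. They extract a solution using matroid kernels, an argument limited to two matroids. Lemma~\ref{lem:policy} handles any number of matroids, as well as random elements. Pricing an element by the weighted rank that its contraction destroys is due to Kleinberg and Weinberg~\cite{KW12}. The closest accounting to ours is in the prophet inequality of MacRury, Nuti and Vondr\'ak~\cite{MNV26}, where one surplus vector pays for the prices in each of $k$ matroids. They obtain this vector from a convex program, and they do not consider general outer constraints.

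For deterministic $k$-matroid intersection, local search loses a factor of about $k/2$. This was shown by Lee, Sviridenko and Vondr\'ak~\cite{LSV13} without weights, and by Singer and Thiery~\cite{ST26}, following~\cite{ST25,FW26}, with weights. From this line of work we take the strategy of showing that few optimal elements have only one blocker. Searching on powers of the weights is Berman's idea~\cite{B00}. Hajiaghayi and Mittal~\cite{HM26} recently showed that the optimal deterministic factor is $(\frac14+o(1))k$. These results cover probing with no inner constraint, but they do not compete with an adaptive policy under an inner constraint.

\subsection{Preliminaries}

{\bf Packing Constraints.} A downwards-closed family is a \emph{$k$-system} if, within every set, any two maximal independent subsets differ in size by a factor of at most $k$. All matroids and systems are given by independence oracles. We write $k=\kin\ge1$ and $\ell=\kot\ge1$. We discard each element that has $p_ew_e=0$ or is infeasible on its own, so no matroid has loops. Let $c=\max_e p_ew_e$; then $c\le\opt$.

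\smallskip\noindent
{\bf The Optimal Policy.} Fix a deterministic optimal policy, and let $Q^*$ and $S^*$ be the random sets that it probes and chooses. For $e\in Q^*$, let $Q^*_e$ and $S^*_e$ be these sets just before $e$ is probed. If a quantity $Z_e$ is determined by the history up to that moment, then
\begin{equation}\label{eq:fresh}
\E\big[\mathbf 1(e\in S^*)\,Z_e\big]=p_e\cdot\E\big[\mathbf 1(e\in Q^*)\,Z_e\big].
\end{equation}

\subsection{Outline}

Section~\ref{sec:plans} introduces plans and proves Theorem~\ref{thm:greedy}. Section~\ref{sec:local} analyzes the local search and proves Theorem~\ref{thm:main}. Section~\ref{sec:systems} proves Theorem~\ref{thm:systems} and can be read on its own.

\section{Probing with Plans}\label{sec:plans}

In this section $\pin$ is the intersection of $k$ matroids, with rank functions $r_j$ and span operators $\spn_j$. We first attach prices to a list of elements. We then show that these prices give both a policy and an upper bound on $\opt$.

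\subsection{Prices}

Consider a list $e_1,\dots,e_T$ of distinct elements with \emph{credits} $\pi_1,\dots,\pi_T>0$. We also write $\pi_e$ for the credit of $e$. For each matroid $j$, define \emph{heights} $u_j$ and \emph{prices} $\theta_j^t$ by recursion on $t$:
\begin{align*}
U_j^t(\lambda)&=\{e_i: i\le t,\ u_j(e_i)>\lambda\},\\
\theta_j^t(e\mid S)&=\int_0^\infty\mathbf 1\big(e\in\spn_j(S\cup U_j^t(\lambda))\big)\,d\lambda,\\
u_j(e_t)&=\theta_j^{t-1}(e_t\mid\emptyset)+\pi_t.
\end{align*}
The integrand equals one exactly for $\lambda\in[0,\theta_j^t(e\mid S))$. The price is non-decreasing in $t$ and in $S$, and it is finite if and only if $e\notin\spn_j(S)$. It can be computed in polynomial time. We abbreviate $\theta_j^t(e)=\theta_j^t(e\mid\emptyset)$ and $\theta^t=\sum_j\theta_j^t$.

\begin{definition}
A \emph{plan} is a list as above, divided into consecutive \emph{blocks}, such that each block $e_{s+1},\dots,e_t$ satisfies
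\begin{equation}\label{eq:plan}
\pi_i\le p_{e_i}\Big(w_{e_i}-\theta^s(e_i)-\sum_{h=s+1}^{i-1}\pi_h\Big)\qquad\text{for all }s<i\le t.
\end{equation}
Its \emph{value} is $\Pi=\sum_i\pi_i$. It is \emph{feasible} if its set of elements $A=\{e_1,\dots,e_T\}$ lies in $\pot$.
\end{definition}

Thus an element pays for earlier blocks in all $k$ matroids, but it pays for the earlier members of its own block only once.

\begin{cl}\label{cl:delete}
Deleting elements from a plan, and keeping the remaining credits, gives a plan. None of the remaining heights increases.
\end{cl}
\begin{proof}
Use induction along the list. If no height has increased before some position, then the sets $U_j(\lambda)$ at that position have only shrunk. Hence the prices there have not increased, and neither has the next height. So the right side of~\eqref{eq:plan} does not decrease.
\end{proof}

To track the effect of a chosen set $S$, define
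\begin{gather*}
R_j^t(S)=\int_0^\infty\big(r_j(S\cup U_j^t(\lambda))-r_j(S)\big)\,d\lambda,\\
\Delta_j^t(e\mid S)=\theta_j^t(e\mid S)-\theta_j^t(e),\qquad
d_j^t(S)=\min\{\pi_t,\ \Delta_j^{t-1}(e_t\mid S)\}.
\end{gather*}
All three quantities are non-negative.

\begin{lemma}\label{lem:prices}
For every $j$, $t$, $S$ and $e$, with $t\ge1$ in (ii) and (iii):
\begin{enumerate}
\item[(i)] if $e\notin\spn_j(S)$, then $R_j^t(S)-R_j^t(S+e)=\theta_j^t(e\mid S)$;
\item[(ii)] $R_j^t(S)-R_j^{t-1}(S)=\pi_t-d_j^t(S)$, and in particular $R_j^T(\emptyset)=\Pi$;
\item[(iii)] $\Delta_j^{t-1}(e\mid S)\le\Delta_j^t(e\mid S)+d_j^t(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), write $U=U_j^t(\lambda)$. The two integrands differ by $1+r_j(S\cup U)-r_j((S+e)\cup U)$, which is the indicator of $e\in\spn_j(S\cup U)$.

For (ii), the integrands differ by one when $\theta_j^{t-1}(e_t\mid S)\le\lambda<u_j(e_t)$, and they agree otherwise. This interval has length $(\pi_t-\Delta_j^{t-1}(e_t\mid S))^+=\pi_t-d_j^t(S)$.

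For (iii), note that $\Delta_j^t(e\mid S)$ is the measure of those $\lambda$ for which $e$ is spanned by $S\cup U_j^t(\lambda)$ but not by $U_j^t(\lambda)$. Take a $\lambda$ that is counted at time $t-1$ but not at time $t$, and write $U=U_j^{t-1}(\lambda)$. Then $\lambda<u_j(e_t)$ and $e\in\spn_j(U+e_t)\setminus\spn_j(U)$. It follows that $e_t\notin\spn_j(U)$. By the exchange property, $e_t\in\spn_j(U+e)\sse\spn_j(S\cup U)$. Therefore
\[
\theta_j^{t-1}(e_t)\le\lambda<\min\{u_j(e_t),\ \theta_j^{t-1}(e_t\mid S)\},
\]
and this interval has length $d_j^t(S)$.
\end{proof}

\subsection{How to Execute a Plan}

\begin{lemma}\label{lem:policy}
Every feasible plan of value $\Pi$ yields a deterministic polynomial-time policy with expected weight at least $\Pi$.
\end{lemma}
\begin{proof}
The policy visits the blocks from last to first. Suppose that it reaches the block $e_{s+1},\dots,e_t$ with solution $S$. Call $e_i$ \emph{live} if $d_j^i(S)<\pi_i$ for all $j$. The policy probes the live elements in decreasing order of index. It leaves the block when it finds an active element or runs out of live ones.

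For $s\le i\le t$, put $\Gamma_i=\sum_{h=s+1}^i\pi_h$ and $D_i=\sum_{h=s+1}^i\sum_jd_j^h(S)$. A live $e_i$ has $\Delta_j^{i-1}(e_i\mid S)=d_j^i(S)$ for all $j$. Applying Lemma~\ref{lem:prices}(iii) at times $s+1,\dots,i-1$ and summing over $j$ gives
\begin{equation}\label{eq:live}
\theta^s(e_i\mid S)\le\theta^s(e_i)+D_i.
\end{equation}
In particular this price is finite, so $S+e_i\in\pin$. All probes lie in $A\in\pot$, so the policy is legal.

If $e$ is chosen in this block, let the \emph{profit} of the block be $w_e-\theta^s(e\mid S)$. If nothing is chosen, let it be zero. Let $P_i$ be the expected profit when the scan starts at position $i$, with $P_s=0$. We show by induction that $P_i\ge\Gamma_i-D_i$. If $e_i$ is not live, then $P_i=P_{i-1}$ and $D_i\ge D_{i-1}+\pi_i$, so the bound carries over. If $e_i$ is live, write $p=p_{e_i}$. By~\eqref{eq:plan} and~\eqref{eq:live},
\begin{align*}
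P_i&=p\big(w_{e_i}-\theta^s(e_i\mid S)\big)+(1-p)P_{i-1}\\
&\ge\pi_i+p\,\Gamma_{i-1}-pD_i+(1-p)(\Gamma_{i-1}-D_{i-1})\ \ge\ \Gamma_i-D_i.
\end{align*}

Now consider the potential $\Phi^t(S)=\sum_jR_j^t(S)-(k-1)\sum_{i\le t}\pi_i$. Lemma~\ref{lem:prices}(ii) gives $\Phi^t(S)-\Phi^s(S)=\Gamma_t-D_t$. If $S'$ is the solution after the block, then Lemma~\ref{lem:prices}(i) gives
\[
\E\big[w(S')+\Phi^s(S')\mid S\big]=w(S)+\Phi^s(S)+P_t\ \ge\ w(S)+\Phi^t(S).
\]
So weight plus potential does not decrease in expectation. It starts at $\Phi^T(\emptyset)=\Pi$, and it ends at the weight of the solution because $\Phi^0\equiv0$.
\end{proof}

\subsection{Bounding the Optimal Policy}

Given a plan, define the \emph{residual} of an element $e\in Q^*$ as
\[
\sigma_e=p_e\big(w_e-\theta^T(e\mid S^*_e)\big)^+\ \le\ c.
\]
It is determined before the optimal policy probes $e$.

\begin{lemma}\label{lem:opt}
For every plan, $\opt\le k\,\Pi+\E\sum_{e\in Q^*}\sigma_e$.
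\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prices}(i) and (ii), for each $j$ we have $\sum_{e\in S^*}\theta_j^T(e\mid S_e^*)=R_j^T(\emptyset)-R_j^T(S^*)\le\Pi$. Hence $w(S^*)\le k\Pi+\sum_{e\in S^*}(w_e-\theta^T(e\mid S_e^*))^+$. Take expectations and use~\eqref{eq:fresh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Start from the empty plan. When the plan has $t$ elements, consider all $e\notin A$ with $A+e\in\pot$, and pick one of largest \emph{surplus} $p_e(w_e-\theta^t(e))$. Append it as a singleton block, with its surplus as credit. Stop when no candidate has positive surplus.

Surpluses only fall and candidates only disappear, so the credits are non-increasing. Hence for $\lambda>0$ the set $A_\lambda=\{f\in A:\pi_f\ge\lambda\}$ is a prefix of the final plan. Let $Q_\lambda=\{e\in Q^*:\sigma_e\ge\lambda\}$. Each element of $Q_\lambda$ has surplus at least $\lambda$ throughout, so none was a candidate when the plan consisted of $A_\lambda$. Thus $A_\lambda$ is a maximal $\pot$-independent subset of $A_\lambda\cup Q_\lambda$, and $|Q_\lambda|\le\ell|A_\lambda|$. Integrating over $\lambda$ gives $\sum_{e\in Q^*}\sigma_e\le\ell\,\Pi$. Lemmas~\ref{lem:policy} and~\ref{lem:opt} complete the proof.
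\end{proof}

To do better, we will append several elements of $Q^*$ at once. The danger is that they raise each other's prices, possibly in all $k$ matroids. Blocks deal with this when the probabilities are small. For the other elements we use the next claim, which says that the residuals already account for this effect among elements chosen in the same run.

\begin{cl}\label{cl:append}
Fix a plan and a run of the optimal policy, and let $G\sse Q^*$ have positive residuals. Delete any elements from the plan, including all those in $G$, and let $\theta'$ be the final price function of the resulting plan.
\begin{enumerate}
\item[(i)] Each $e\in G$ has $p_e(w_e-\theta'(e))\ge\sigma_e$.
\item[(ii)] If $G\sse S^*$, then appending $G$ as singleton blocks, in the order of probing and with any credits $0<\pi_e\le\sigma_e$, gives a plan.
\end{enumerate}
\end{cl}
\begin{proof}
By Claim~\ref{cl:delete}, $\theta'(e)\le\theta^T(e)\le\theta^T(e\mid S_e^*)$, which proves (i). In (ii), just before $e$ is appended, the elements of height above $\lambda$ in matroid $j$ all lie in $U_j^T(\lambda)\cup S_e^*$. So the price of $e$ is again at most $\theta^T(e\mid S^*_e)$.
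\end{proof}

\section{Local Search for Matroid Intersections}\label{sec:local}

We now assume in addition that $\pot$ is the intersection of matroids $N_1,\dots,N_\ell$, where $\ell\ge2$. Their span operators are denoted $\spn'_j$. Both parts of Theorem~\ref{thm:main} use the following algorithm, with different parameters.

\smallskip\noindent
{\bf The Algorithm.} The parameters are integers $a,m\ge2$ and a finite set $\cT\sse(0,c]$ of allowed credits, with minimum $\tau_{\min}$. The \emph{potential} of a set $X$ of elements in a plan is $\Psi(X)=\sum_{f\in X}\pi_f^a$. A \emph{move} from a feasible plan on the set $A$ has three steps.
\begin{enumerate}
\item Pick $F\sse A$ with $|F|\le1$, and a set $G\in\pot$ that is disjoint from $A\setminus F$ and has $|G|\le m$.
\item For each $j$, extend $G$ greedily in $N_j$, scanning $A\setminus F$ in non-increasing order of credit. Let $X_j$ be the set of rejected elements.
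\item Delete $F\cup X_1\cup\dots\cup X_\ell$ from the plan. Append $G$ in some order, with some division into blocks and some credits from $\cT$.
\end{enumerate}
The new set of elements is in $\pot$. The move is \emph{improving} if its result is a plan and the potential rises by at least $\tau_{\min}^a/2$. Starting from the empty plan, the algorithm makes improving moves until there are none. It executes the final plan if $\Pi\ge c$, and otherwise it probes one element with $p_ew_e=c$. By Lemma~\ref{lem:policy}, its expected weight is $\alg\ge\max\{\Pi,c\}$.

There are $(n|\cT|+1)^{O(m)}$ moves to try in each iteration, and at most $2n(c/\tau_{\min})^a$ iterations. Both are polynomial for the parameters used below.

\subsection{Charging to the Final Plan}

Fix the final plan and one run of the optimal policy. For $\lambda>0$ let $A_\lambda=\{f\in A:\pi_f\ge\lambda\}$. The \emph{charge} of $e\in Q^*$ in $N_j$ is
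\[
h_j(e)=\max\{\lambda>0: e\in\spn'_j(Q_e^*\cup A_\lambda)\},
\]
or zero if there is no such $\lambda$. Let $h(e)=\sum_jh_j(e)$ and $Z_j(\lambda)=\{e\in Q^*:h_j(e)<\lambda\}$. The set $Z_j(\lambda)$ is exactly what is added when $A_\lambda$ is extended greedily in $N_j$ by $Q^*$, in the order of probing. Hence
\begin{equation}\label{eq:basis}
A_\lambda\cup Z_j(\lambda)\text{ is a disjoint union, and is a basis of }A_\lambda\cup Q^*\text{ in }N_j.
\end{equation}

\begin{cl}\label{cl:charge}
For each $j$ the following hold.
\begin{enumerate}
\item[(i)] $\sum_{e\in Q^*}h_j(e)\le\Pi$.
\item[(ii)] Consider a move with $G\sse Q^*\setminus A$. If all credits in $X_j$ are at most $\lambda_0$ (possibly $\lambda_0=\infty$), then $\Psi(X_j)\le\sum_{e\in G}\min\{h_j(e),\lambda_0\}^a$.
\end{enumerate}
\end{cl}
\begin{proof}
Since $Q^*$ is independent, \eqref{eq:basis} gives $|Q^*\setminus Z_j(\lambda)|\le|A_\lambda|$. Integrating over $\lambda$ proves (i).

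For (ii), the number $|X_j\cap A_\lambda|$ is the size of $G\cup(A_\lambda\setminus F)$ minus its rank in $N_j$. By~\eqref{eq:basis}, this is at most $|G\setminus Z_j(\lambda)|=|\{e\in G:h_j(e)\ge\lambda\}|$. Multiply by $a\lambda^{a-1}$ and integrate from $0$ to $\lambda_0$.
\end{proof}

We also need a standard exchange fact. If $B$ is independent in a matroid and spans $e$, then there is a unique minimal subset $C(e)\sse B$ that spans $e$. For $e\in B$ it is $\{e\}$. For each $f\in C(e)$, the set $B-f+e$ is independent and has the same span as $B$.

\begin{cl}\label{cl:hall}
If $Y$ is independent and is spanned by the independent set $B$, then there is an injection $\phi:Y\to B$ with $\phi(e)\in C(e)$ for all $e\in Y$.
\end{cl}
\begin{proof}
Each $Y'\sse Y$ is spanned by $\bigcup_{e\in Y'}C(e)$, so this union has at least $|Y'|$ elements. Apply Hall's theorem.
\end{proof}

\subsection{Two or More Outer Matroids}

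Here we prove Theorem~\ref{thm:main}(a). Set $a=m=2$ and $\xi=c/(10^4n)$, and let $\cT=\{\xi,2\xi,\dots,c\}$. Potentials are multiples of $\xi^2$, so every move that gives a plan of larger potential is improving. For $e\in Q^*$, let $\tau(e)$ be $\sigma_e$ rounded down to a multiple of $3\xi$.

For each $j$, apply Claim~\ref{cl:hall} in $N_j$ with $B=A$ and $Y=Q^*\cap\spn'_j(A)$. This gives sets $C_j(e)$ and an injection $\phi_j$. For $e\in Y$, let $g_j(e)$ be the smallest credit in $C_j(e)$, and let $b_j(e)$ be the credit of $\phi_j(e)$. For $e\in Q^*\setminus Y$, let both be zero. Then $g_j\le b_j$ and $g_j\le h_j$, and $\sum_eb_j(e)\le\Pi$. Define
\[
H_j(e)=h_j(e)+b_j(e)-g_j(e)\ \ge\ \max\{h_j(e),b_j(e)\},\qquad H(e)=\sum_jH_j(e).
\]

Moves that add a single element show that
\begin{equation}\label{eq:single}
\tau(e)^2\le\sum_jg_j(e)^2\qquad\text{for all }e\in Q^*.
\end{equation}
Indeed, if $\tau(e)>0$ then $e$ can be appended with credit $\tau(e)$, by Claim~\ref{cl:append}(i). For $e\notin A$, the move with $G=\{e\}$ and $F=\emptyset$ has $\Psi(X_j)=g_j(e)^2$, and it is not improving. For $e\in A$, the move with $G=F=\{e\}$ shows that $\tau(e)\le\pi_e$, and $g_j(e)=\pi_e$ for every $j$.

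In particular $\tau(e)\le\sum_jg_j(e)\le H(e)$. Using Claim~\ref{cl:charge}(i), we get
\begin{equation}\label{eq:slack}
\sum_{e\in Q^*}\big(H(e)-\tau(e)\big)\le2\Big(\ell\,\Pi-\sum_{e\in Q^*}\tau(e)\Big).
\end{equation}

Let $\gamma=1/25$, and call $e\in Q^*$ \emph{tight} if $H(e)<(1+\gamma)\tau(e)$. An element of $A$ has $H(e)\ge\ell\pi_e\ge2\tau(e)$, so it is not tight. If $e$ is tight, then~\eqref{eq:single} gives $\tau(e)^2\le H(e)\max_jg_j(e)$. So we can fix an index $j=j(e)$ with $g_j(e)\ge\tau(e)/(1+\gamma)>0$. Call $f=\phi_j(e)$ the \emph{partner} of $e$. Then
\begin{equation}\label{eq:tight}
\frac{\tau(e)}{1+\gamma}\le g_j(e)\le\pi_f\le(1+\gamma)\tau(e),
\qquad
\sum_{i\ne j}H_i(e)\le2\gamma\,\tau(e)\le0.0832\,\pi_f.
\end{equation}
In particular $g_j(e)\ge\pi_f/(1+\gamma)^2>0.92\,\pi_f$. Finally, call $e\in Q^*$ \emph{unlucky} if $p_e>2/3$ and $e\notin S^*$.

\begin{lemma}\label{lem:pair}
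Two distinct tight elements, neither of which is unlucky, have different partners.
\end{lemma}
\begin{proof}
Suppose that such elements $e,e'$ have the same partner $f$. The indices $j=j(e)$ and $j'=j(e')$ differ, because $\phi_j$ is injective. We show that $G=\{e,e'\}$ and $F=\{f\}$ give an improving move.

Let $\tau=\min\{\tau(e),\tau(e')\}\ge\pi_f/(1+\gamma)$. We append the two elements with credits $\tau$ and $\tau/3$, as follows. If one of them has probability at most $2/3$, we put both in one block with that element second. Condition~\eqref{eq:plan} holds by Claim~\ref{cl:append}(i), since $\tau/3=\tau-\frac23\tau$. Otherwise both lie in $S^*$, and Claim~\ref{cl:append}(ii) applies. In either case the added potential is $\frac{10}9\tau^2>1.027\,\pi_f^2$.

Next we bound the deleted potential. By the optimality of the matroid greedy algorithm, $X_j$ has the least potential among subsets of $A-f$ whose removal makes $A-f+e+e'$ independent in $N_j$. If $e'\notin\spn'_j(A)$, then this set is already independent. Otherwise let $x\in C_j(e')$ have credit $g_j(e')$. By~\eqref{eq:tight}, $g_j(e')\le0.0832\,\pi_f<g_j(e)$, so $x\notin C_j(e)$. Hence $A-x-f+e$ is independent and has the same span as $A-x$. This span does not contain $e'$, so removing $x$ suffices. In both cases $\Psi(X_j)\le H_j(e')^2$.

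By symmetry $\Psi(X_{j'})\le H_{j'}(e)^2$. For $i\notin\{j,j'\}$, Claim~\ref{cl:charge}(ii) gives $\Psi(X_i)\le H_i(e)^2+H_i(e')^2$. By~\eqref{eq:tight}, the total deleted potential is at most $\pi_f^2+2(0.0832\,\pi_f)^2<1.014\,\pi_f^2$. So the move is improving, a contradiction.
\end{proof}

We now bound $\Lambda=\E\sum_{e\in Q^*}\tau(e)$ in three parts.
\begin{itemize}
\item Unlucky elements contribute at most $\Lambda/3$, by~\eqref{eq:fresh}.
\item Tight elements that are not unlucky contribute at most $1.04\,\Pi$, by Lemma~\ref{lem:pair} and~\eqref{eq:tight}.
\item An element that is not tight has $\tau(e)\le25(H(e)-\tau(e))$. All terms on the left of~\eqref{eq:slack} are non-negative, so these elements contribute at most $50(\ell\Pi-\Lambda)$.
\end{itemize}
Since $\ell\ge2$, this gives $(50+\frac23)\Lambda\le(50\ell+1.04)\Pi\le50.52\,\ell\,\Pi$. Hence $\Lambda\le0.9972\,\ell\,\Pi$. By Lemma~\ref{lem:opt},
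\[
\opt\le k\Pi+\Lambda+3\xi n\le(k+0.9972\,\ell+0.0003)\,\alg\le(k+0.998\,\ell)\,\alg.
\]
This proves Theorem~\ref{thm:main}(a).

\subsection{Many Outer Matroids}

Here we prove Theorem~\ref{thm:main}(b). Take a rational $\epsilon\in(0,1]$ and let $\beta=1+\epsilon$. Let $a=O(1/\epsilon)$ be the least integer with $\beta^{a-1}\ge4$, and set
\[
m=2^{a+1}+1,\qquad\delta=\epsilon/m,\qquad\cT=\{c\beta^{-i}:0\le i\le\lceil\log_\beta n\rceil\}.
\]
The \emph{level} $\tau(e)$ of $e\in Q^*$ is now the largest $\tau\in\cT$ with $\beta\tau\le\sigma_e$, or zero if there is none. Then
\begin{equation}\label{eq:round}
\sigma_e\le\beta^2\tau(e)+2c/n.
\end{equation}

Call $e\in Q^*$ \emph{cheap} if $h(e)<2\tau(e)$. By Claim~\ref{cl:charge}(i), the levels of all other elements sum to at most $\ell\,\Pi/2$. We will show that the contribution of the cheap elements depends on neither $k$ nor $\ell$.

No cheap element lies in $A$. Indeed, $e\in Q^*\cap A$ has $\tau(e)\le\pi_e$, since otherwise the move with $G=F=\{e\}$ would gain at least $(1-\beta^{-a})\tau(e)^a\ge\tau(e)^a/2$. Hence $h(e)\ge\ell\pi_e\ge2\tau(e)$.

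\begin{cl}\label{cl:light}
Consider a move in which $G$ consists of cheap elements of level $\tau$ and $(A_\tau\setminus F)\cup G\in\pot$. Then $\sum_j\Psi(X_j)\le|G|\,\tau^a/2$.
\end{cl}
\begin{proof}
No element of $A_\tau\setminus F$ is rejected, so all credits in $X_j$ are at most $\tau/\beta$. By Claim~\ref{cl:charge}(ii),
\[
\sum_j\Psi(X_j)\le\sum_{e\in G}(\tau/\beta)^{a-1}h(e)\le|G|\cdot\frac{\tau^{a-1}}4\cdot2\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cheap}
Fix $\tau\in\cT$ and let $B_\tau=A_\tau\setminus A_{2\tau}$. Among the cheap elements of level $\tau$, at most $m|B_\tau|$ have $p_e\le\delta$, and at most $m|B_\tau|$ lie in $S^*$.
\end{lemma}
\begin{proof}
Let $e$ be cheap of level $\tau$. Since $h(e)<2\tau$, at most one $j$ has $h_j(e)\ge\tau$. If there were none, then $A_\tau+e\in\pot$ by~\eqref{eq:basis}. By Claims~\ref{cl:append}(i) and~\ref{cl:light}, the move with $G=\{e\}$, $F=\emptyset$ and credit $\tau$ would then be improving. So there is exactly one such index $j(e)$. For $j=j(e)$ we have $e\in Z_j(2\tau)\setminus Z_j(\tau)$, and for every other $j$ we have $e\in Z_j(\tau)$.

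For each $j$, apply Claim~\ref{cl:hall} in $N_j$ with $B=A_\tau\cup Z_j(\tau)$ and $Y=A_{2\tau}\cup Z_j(2\tau)$. Its hypotheses hold by~\eqref{eq:basis}. The injection $\phi_j$ fixes every element of $A_{2\tau}\cup Z_j(\tau)$, since these lie in $B\cap Y$. It therefore maps $Z_j(2\tau)\setminus Z_j(\tau)$ into $B_\tau$. Call $\phi_{j(e)}(e)\in B_\tau$ the \emph{partner} of $e$.

Suppose that one of the two bounds fails. Then there is a set $G$ of $m$ cheap elements of level $\tau$ with a common partner $f$, such that either all of them have $p_e\le\delta$ or $G\sse S^*$. For each $j$, the set $G$ has at most one element $e$ outside $Z_j(\tau)$, and this element has $\phi_j(e)=f$. So $(A_\tau-f)\cup G$ is independent in every $N_j$.

Consider the move with this $G$, with $F=\{f\}$, and with all new credits equal to $\tau$. If $G\sse S^*$, it gives a plan by Claim~\ref{cl:append}(ii). If all $p_e\le\delta$, we append $G$ as one block. By Claim~\ref{cl:append}(i), the right side of~\eqref{eq:plan} is then at least $\beta\tau-\delta m\tau=\tau$, so we again have a plan. By Claim~\ref{cl:light} and $\pi_f<2\tau$, the potential rises by at least $m\tau^a/2-(2\tau)^a=\tau^a/2$. So the move is improving, a contradiction.
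\end{proof}

Each $f\in A$ lies in $B_\tau$ for at most $a$ values $\tau\in\cT$, and all of them are at most $\pi_f$. Hence $\sum_\tau\tau|B_\tau|\le a\Pi$. By Lemma~\ref{lem:cheap}, in every run the cheap elements with $p_e\le\delta$ have total level at most $am\Pi$, and so do the cheap elements in $S^*$.

It remains to count the cheap elements with $p_e>\delta$, including the inactive ones. Both $\tau(e)$ and $h(e)$ are determined before $e$ is probed, so~\eqref{eq:fresh} applies:
\[
\E\sum_{e\text{ cheap},\ p_e>\delta}\tau(e)\ \le\ \frac1\delta\,\E\sum_{e\text{ cheap}}p_e\,\tau(e)\ =\ \frac1\delta\,\E\sum_{e\text{ cheap},\ e\in S^*}\tau(e)\ \le\ \frac{am}\delta\,\Pi.
\]
Combining these bounds with~\eqref{eq:round} and Lemma~\ref{lem:opt},
\[
\opt\le\Big(k+\frac{\beta^2}2\,\ell+\beta^2am\Big(1+\frac1\delta\Big)+2\Big)\,\alg.
\]
We have $\beta^2/2\le\frac12+\frac32\epsilon$, and the last two terms are $2^{O(1/\epsilon)}$. Rescaling $\epsilon$ proves Theorem~\ref{thm:main}(b).

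\section{Weighted Probing on General Systems}\label{sec:systems}

We now let $\pin$ be any $k$-system and $\pot$ any $\ell$-system. As in~\cite{GN13}, we draw a random set of candidates and filter it once for each constraint. However, the distribution of this set comes from a repeated game among the elements, and each filter has its own greedy order.

\begin{theorem}\label{thm:mu}
Let $\mu>\sqrt{k\ell}$ and $\epsilon\in(0,1)$ be rational, and let
\[
\rho=\frac{\mu(k+\mu)(\ell+\mu)}{\mu^2-k\ell}.
\]
There is a randomized $(1-\epsilon)/\rho$-approximation algorithm whose running time is polynomial in the input size, $\rho$ and $1/\epsilon$.
\end{theorem}

We first derive Theorem~\ref{thm:systems}, taking $\epsilon=1/(1000\,k_{\max})$.
\begin{itemize}
\item Let $s=(k+\ell)/2$ and $\mu=2.4\,s$. Since $k\ell\le s^2$, we get $\rho\le\mu(\mu+s)/(\mu-s)<2.915(k+\ell)$. Hence $\rho/(1-\epsilon)<2.92(k+\ell)$.
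\item Let $x=(k_{\min}/k_{\max})^{1/3}$ and $\mu=\lceil2xk_{\max}\rceil$. Then $k\ell/\mu^2\le x/4$, and so
\[
\rho=\frac{(k_{\max}+\mu)(1+k_{\min}/\mu)}{1-k\ell/\mu^2}=k_{\max}\big(1+O(x)\big).
\]
\end{itemize}

\subsection{Two Greedy Filters}

Fix an independence system and an order on $V$, and let $P$ be the result of running greedy on a set $X\sse V$. Call $e\in V$ \emph{blocked} if $e$, together with the elements of $P$ that precede it, is dependent. This event depends only on the part of $X$ strictly before $e$. The next claim is the classical analysis of greedy~\cite{J76}.

\begin{cl}\label{cl:blocked}
Suppose that the system is a $q$-system and that the order is by non-increasing weights $v\ge0$. Then every independent set $Y$ satisfies $v(\{e\in Y:e\in P\text{ or $e$ is blocked}\})\le q\cdot v(P)$.
\end{cl}
\begin{proof}
For a prefix $W$ of the order, let $W'$ consist of those elements of $W$ that are in $P$ or are blocked. Then $P\cap W$ is a maximal independent subset of $W'$, so $|Y\cap W'|\le q|P\cap W|$. Integrate this over the prefixes $W=\{e:v_e\ge\lambda\}$.
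\end{proof}

Let $v_e=p_ew_e$. Let $R\sse V$ be a random candidate set, and let $r_e=\mathbf 1(e\in R)$. Independently of $R$, let $J$ contain each $e$ independently with probability $p_e$.
\begin{itemize}
\item The \emph{outer filter} runs greedy for $\pot$ on $R$, in non-increasing order of $v_e$. Let $P$ be its output, and let $O_e$ indicate that $e$ is blocked.
\item The \emph{inner filter} runs greedy for $\pin$ on $R\cap J$, in non-increasing order of $w_e$. Let $\tilde S$ be its output, and let $I_e$ indicate that $e$ is blocked.
\end{itemize}
Ties are broken in a fixed way. Neither $I_e$ nor $O_e$ depends on whether $e$ itself lies in $R$ or in $J$.

\smallskip\noindent
{\bf The Policy.} Given $R$, compute $P$ and then run the inner filter. Whenever it reaches an unblocked $e\in R$, it needs to know whether $e\in J$. If $e\in P$, decide this by probing $e$. Otherwise toss a coin with bias $p_e$, as in the simulation used for deadlines in~\cite{GN13}. All probes lie in $P$ and the solution is $\tilde S\cap P$, so the policy is legal. Put
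\[
W=\sum_ev_e\E[r_e],\qquad W_I=\sum_ev_e\E[r_eI_e],\qquad W_O=\sum_ev_e\E[r_eO_e].
\]
Then $\E[w(\tilde S)]=W-W_I$ and $\E[v(P)]=W-W_O$. The expected weight of the policy is
\begin{equation}\label{eq:alg}
\alg=\sum_ev_e\,\E[r_e(1-I_e)(1-O_e)]\ \ge\ W-W_I-W_O.
\end{equation}

\subsection{How to Choose the Candidates}

Let $\alpha_I=\rho/(k+\mu)$ and $\alpha_O=\rho/(\ell+\mu)$. The definition of $\rho$ gives
\begin{equation}\label{eq:alpha}
\alpha_Ik+\alpha_O\ell+\mu=\rho\qquad\text{and}\qquad\alpha_O\ge1.
\end{equation}
We treat each element as a player who receives $q_e=1-\alpha_II_e-\alpha_OO_e$ for joining $R$, and zero for staying out.

\begin{lemma}\label{lem:regret}
For any $\eta>0$, in time polynomial in the input size, $\rho$ and $1/\eta$, we can sample a set $R$ such that $\E[r_eq_e]\ge\max\{0,\E[q_e]\}-\eta$ for all $e\in V$.
\end{lemma}
\begin{proof}
Each element runs online gradient ascent~\cite{Z03}. Let $L=\alpha_I+\alpha_O$, so that $|q_e|\le L$. Set $\kappa=\eta/L^2$ and $T=\lceil L^2/\eta^2\rceil$, and start with $z_e^1=0$. In round $t=1,\dots,T$, put each $e$ into $R^t$ independently with probability $z_e^t$. Draw a fresh simulated set $J^t$ and compute the payoffs $q_e^t$. Let $z_e^{t+1}$ be the point of $[0,1]$ nearest to $z_e^t+\kappa q_e^t$. The output is $R^t$ for a uniformly random $t$.

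For any $z\in[0,1]$ we have $(z_e^{t+1}-z)^2\le(z_e^t-z)^2+2\kappa q_e^t(z_e^t-z)+\kappa^2L^2$. Summing over $t$ gives
\[
\frac1T\sum_t(z-z_e^t)\,q_e^t\le\frac1{2\kappa T}+\frac{\kappa L^2}2\le\eta.
\]
Given the earlier rounds, $r_e^t$ has mean $z_e^t$ and is independent of $q_e^t$. Hence $\E[z_e^tq_e^t]=\E[r_e^tq_e^t]$. Also $J^t$ is independent of $R^t$, so for random $t$ the pair $(R^t,J^t)$ is distributed as $(R,J)$. Taking expectations with $z=0$ and with $z=1$ proves the lemma.
\end{proof}

\noindent
{\bf The Analysis.} Let $y_e=\Pr[e\in Q^*]$. Then $\Pr[e\in S^*]=p_ey_e$ and $\opt=\sum_ey_ev_e$. Take a run of the optimal policy that is independent of $(R,J)$. Applying Claim~\ref{cl:blocked} to $S^*$ in the inner filter and to $Q^*$ in the outer filter gives
\begin{equation}\label{eq:filters}
\sum_ey_ev_e\,\E[I_e]\le k(W-W_I),\qquad
\sum_ey_ev_e\,\E[O_e+r_e(1-O_e)]\le\ell(W-W_O).
\end{equation}
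Since $\alpha_O\ge1$, we have $q_e\le\alpha_O(1-O_e)$. So the bound $\E[r_eq_e]\ge\E[q_e]-\eta$ implies
\[
1-\eta\le\alpha_I\,\E[I_e]+\alpha_O\,\E[O_e+r_e(1-O_e)].
\]
Multiplying by $y_ev_e$, summing over $e$ and using~\eqref{eq:filters}, we get
\[
(1-\eta)\,\opt\le\alpha_Ik\,(W-W_I)+\alpha_O\ell\,(W-W_O).
\]
The bound $\E[r_eq_e]\ge-\eta$, together with $v_e\le\opt$, gives
\[
-\eta n\cdot\opt\le W-\alpha_IW_I-\alpha_OW_O.
\]
Add $\mu$ times the last inequality to the one before it. By~\eqref{eq:alpha} and~\eqref{eq:alg},
\[
(1-\eta-\mu\eta n)\,\opt\le\rho\,(W-W_I-W_O)\le\rho\cdot\alg.
\]
Choosing $\eta=\epsilon/(1+\mu n)$ proves Theorem~\ref{thm:mu}, and with it Theorem~\ref{thm:systems}.

\begin{thebibliography}{99}\small
\bibitem{ASW16} M.~Adamczyk, M.~Sviridenko and J.~Ward. Submodular stochastic probing on matroids. \emph{Math. Oper. Res.} 41(3):1022--1038, 2016.
\bibitem{AW18} M.~Adamczyk and M.~W{\l}odarczyk. Random order contention resolution schemes. In \emph{FOCS}, 2018.
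\bibitem{BV14} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing submodular functions. In \emph{SODA}, 2014.
\bibitem{B00} P.~Berman. A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. In \emph{SWAT}, 2000.
\bibitem{BSZ19} D.~Bradac, S.~Singla and G.~Zuzic. (Near) optimal adaptivity gaps for stochastic multi-value probing. arXiv:1902.01461, 2019.
\bibitem{FSZ16} M.~Feldman, O.~Svensson and R.~Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.
\bibitem{FW26} M.~Feldman and J.~Ward. Submodular maximization over a matroid $k$-intersection: multiplicative improvement over greedy. arXiv:2602.08473, 2026.
\bibitem{GJS21} P.~Garg, L.~Jordan and O.~Svensson. Semi-streaming algorithms for submodular matroid intersection. In \emph{IPCO}, 2021.
\bibitem{GN13} A.~Gupta and V.~Nagarajan. A stochastic probing problem with applications. In \emph{IPCO}, 2013. Full version: arXiv:1302.5913.
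\bibitem{HM26} M.~Hajiaghayi and D.~Mittal. Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection. arXiv:2612.07662, 2026.
\bibitem{J76} T.~A.~Jenkyns. The efficacy of the ``greedy'' algorithm. In \emph{Proc. 7th Southeastern Conference on Combinatorics, Graph Theory and Computing}, 1976.
\bibitem{KW12} R.~Kleinberg and S.~M.~Weinberg. Matroid prophet inequalities. In \emph{STOC}, 2012.
\bibitem{LSV13} J.~Lee, M.~Sviridenko and J.~Vondr\'ak. Matroid matching: the power of local search. \emph{SIAM J. Comput.} 42(1), 2013.
\bibitem{MNV26} C.~MacRury, P.~Nuti and J.~Vondr\'ak. Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939, 2026.
\bibitem{PS17} A.~Paz and G.~Schwartzman. A $(2+\epsilon)$-approximation for maximum weight matching in the semi-streaming model. In \emph{SODA}, 2017.
\bibitem{ST25} N.~Singer and T.~Thiery. Better approximation for weighted $k$-matroid intersection. In \emph{STOC}, 2025.
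\bibitem{ST26} N.~Singer and T.~Thiery. Submodular maximization over many matroids via ordered local search. arXiv:2607.00843, 2026.
\bibitem{Z03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
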